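\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{Activated random walks on transitive graphs are Manna sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Activated random walks and Manna's stochastic sandpile have long been expected to lie in the same universality class. We show that they are related by an exact identity. On any vertex-transitive graph, and for any sleeping rate above an explicit threshold smaller than one, stabilizing activated random walks gives the same random configuration as stabilizing a Manna sandpile whose jumps are symmetric and have exponential tails. At sleeping rate one, a jump is a geometric number of simple random walk steps, two on average. We deduce that the two models have the same stationary distributions and the same critical density, and that their exponents for the radius, area and size of an avalanche coincide whenever they exist.
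\end{abstract}

\section{Introduction}\label{sec:intro}

Activated random walks (ARW) form a conservative particle system on a graph $G=(V,E)$ in which each particle is either active or sleeping. An active particle jumps at rate $1$ to a uniformly chosen neighbor, and tries to fall asleep at rate $\lambda>0$, the \emph{sleeping rate}. The attempt succeeds only if the particle is alone at its vertex. A sleeping particle stays put until another particle arrives and wakes it. Unless stated otherwise, $G$ is infinite, connected, locally finite and vertex transitive.

The \emph{Manna model} with jump kernel $M$, also called the stochastic sandpile \cite{Manna,Dhar}, has only one type of particle. A vertex $x$ holding at least two particles \emph{topples}: two of its particles jump, independently, to vertices chosen according to $M(x,\cdot)$. A lone particle never moves.

Start either model with independent Poisson$(\mu)$ numbers of particles at the vertices, all active in the case of ARW. The model \emph{fixates} if every vertex acts only finitely many times. The \emph{critical density} $\mu_c$ is the supremum of the values of $\mu$ for which it fixates almost surely. For ARW on $\Z^d$, any other ergodic family of active initial configurations gives the same value \cite{RSZ}.

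Stauffer and Taggi \cite{ST} initiated the study of $\mu_c$ for ARW on transitive graphs, by estimating the density of sleeping particles left after stabilization. It is now known that $\mu_c\in(0,1)$ on $\Z^d$ for all $d$ and $\lambda$ \cite{RS,ST,Taggi,HRR,AFG}. On $\Z$, the stationary density of the driven-dissipative system converges to $\mu_c$ \cite{HJJ,Forien} and avalanches are heavy tailed \cite{JJM}. For the Manna model, even $\mu_c\in(0,1)$ required separate work \cite{RS,HHRR,CFT}. Yet the main motivation for ARW, as put forward by Dickman, Rolla and Sidoravicius \cite{DRS}, is the expectation that
\begin{equation}\label{eq:question}
\text{ARW and the Manna model have the same critical behavior.}
\end{equation}
For instance, simulations of the Manna model are used in \cite{JJM} to predict the avalanche exponent of ARW. To our knowledge, for symmetric walks on an infinite graph, no critical quantity of one model had been proved to equal that of the other.

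We prove \eqref{eq:question} in an exact form, for a suitable jump kernel. Let $P$ be the transition matrix of simple random walk on $G$, and set
\begin{equation}\label{eq:KM}
p=\frac{\lambda}{1+\lambda},\qquad K=\sum_{n\ge0}p(1-p)^nP^n,\qquad M=2K-I .
\end{equation}
Thus $K(x,\cdot)$ is the law of the vertex where a lone active particle started at $x$ falls asleep. The number $k=K(x,x)$ does not depend on $x$. It equals $\int\frac{\lambda}{1+\lambda-s}\,\nu(ds)$, where $\nu$ is the spectral measure of $P$ at $x$, and $\nu$ has no atom at $1$ because $G$ is infinite. So $k$ increases continuously and strictly from $0$ to $1$ with $\lambda$. Let $\lambda_*$ be the sleeping rate at which $k=1/2$. Since $k>p$, we have
\[
\lambda_*<1\quad\text{on every graph}.
\]
For $\lambda\ge\lambda_*$, the matrix $M$ is a transition matrix. It is symmetric and automorphism invariant, and a jump has length at least $r$ with probability at most $2(1-p)^r$. Here are two examples.
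\begin{itemize}
\item On any graph, $\lambda=1$ gives $M=\sum_{n\ge1}2^{-n}P^n$. A toppled particle takes one step, and keeps stepping until a fair coin shows heads.
\item On $\Z$ we have $\lambda_*=2/3$, and at this rate $M(x,y)=3^{-|x-y|}$ for $y\ne x$.
\end{itemize}
From now on, the Manna model always uses the kernel \eqref{eq:KM}. To \emph{scatter} a particle at $x$ means to move it to a vertex with law $K(x,\cdot)$, independently of everything else.

We run the models in a finite set $D\subset V$ as follows. In the Manna model, a particle that lands outside $D$ stays there forever. In ARW, particles do not interact outside $D$, and a particle that tries to fall asleep there is frozen forever. Adding one particle, stabilizing, and discarding the particles outside $D$ is a step of the \emph{driven-dissipative chain} on $\{0,1\}^D$. Its \emph{stationary distribution} is the unique law that is preserved wherever the particle is added.

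\begin{theorem}\label{theo:finite}
For any $\lambda\ge\lambda_*$ and any finite $D\subset V$, ARW and the Manna model in $D$ have the same stationary distribution.

More specifically, let $\sigma\in\{0,1\}^D$ and $y_1,\dots,y_n\in V$. Run ARW in $D$ from sleeping particles given by $\sigma$ and active particles at $y_1,\dots,y_n$. Run the Manna model in $D$ from the same particles, after scattering the $n$ active ones. The two final configurations have the same law, including the positions of the particles outside $D$.
\end{theorem}

So every static feature of the stationary state, such as its density, correlations and fluctuations, is the same in the two models. Our second theorem treats the infinite graph. We write $m(x)$ for the number of jumps and sleep attempts made at $x$ in ARW, and $t(x)$ for the number of topplings of $x$ in the Manna model.

\begin{theorem}\label{theo:critical}
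For any $\lambda>\lambda_*$, ARW and the Manna model have the same critical density.

More specifically, at every density $\mu$, including $\mu_c$, they fixate with the same probability, and
\[
p\,\E[m(x)]=\mu+4\,\E[t(x)].
\]
If they fixate almost surely, their final configurations have the same law.
\end{theorem}

Universality classes are usually told apart by their avalanche exponents. Let $D$ be finite or equal to $V$, and fix $\sigma\in\{0,1\}^D$ and $o\in V$. In ARW, add an active particle at $o$ to the sleeping configuration $\sigma$. Let $S$ be the total number of jumps and sleep attempts that follow, and $R$ the set of vertices that ever hold an active particle. In the Manna model, add to $\sigma$ a particle scattered from $o$. Let $S'$ be the total number of topplings, and $R'$ the set of vertices on which the added particle or a toppled particle lands.

\begin{theorem}\label{theo:avalanche}
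Let $\lambda>\lambda_*$ and $\delta\in(0,1)$. There are $c,C>0$, not depending on $D$, $\sigma$ or $o$, such that for all $U\subset V$ and $n\ge1$ the following hold.
\begin{enumerate}[(i)]
\item $p\,\PR(R\cap U\ne\emptyset)\le\PR(R'\cap U\ne\emptyset)\le\PR(R\cap U\ne\emptyset)$.
\item $\PR(|R|\ge n)\le\PR(|R'|\ge cn)+e^{-cn}$, and the same with $R$ and $R'$ exchanged.
\item $\PR\bigl(S\ge(1+\delta)\tfrac{4n}{p}\bigr)-Ce^{-cn}\le\PR(S'\ge n)\le\PR\bigl(S\ge(1-\delta)\tfrac{4n}{p}\bigr)+Ce^{-cn}$.
\end{enumerate}
\end{theorem}

The bounds can be averaged over $\sigma$, for example with respect to the common stationary distribution or to any of its infinite-volume limit points. Hence, if the radius, the area or the size of an avalanche has tail $n^{-\alpha+o(1)}$ in one model, then it has the same tail in the other. For the radius, take $U$ to be the complement of a ball. If $D=V$ and the law of $\sigma$ is automorphism invariant, scattering the added particle does not change the laws of $S'$ and $|R'|$.

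\begin{remark}
Two limitations should be stated. First, $M$ is not a nearest-neighbor kernel. For $\lambda>\lambda_*$, our results reduce \eqref{eq:question} for the nearest-neighbor Manna model to a question within one model, namely whether Manna exponents depend on the choice of a symmetric short-range kernel. We do not answer that question, prove that the exponents exist, or compare the models in continuous time.

Second, Theorem~\ref{theo:finite} cannot be extended to $\lambda<\lambda_*$ by any choice of kernel. When $D=\{x\}$, the stationary probability that $x$ is occupied is $k$ for ARW. For a Manna model whose jumps from $x$ return to $x$ with probability $\beta<1$, it is $(1+\beta)/2\ge1/2$.
\end{remark}

\begin{remark}
The underlying identity, Theorem~\ref{theo:flags} below, holds for any Markov chain, biased or not, and for sleeping rates that depend on the vertex. Taking the sleeping rate infinite outside $D$ gives the usual boundary condition, where a particle is lost as soon as it leaves $D$. Since $K(x,x)\ge p$, for $\lambda\ge1$ this version of ARW is also a Manna model, with a kernel modified by the boundary.

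On the complete graph both models are nearest neighbor. Take $n\ge2$ vertices and a sink, and let a Manna particle jump to each of the other $n$ points with probability $1/n$. A direct computation of $K$ shows that this is ARW with $\lambda=\frac{2n-1}{2n+1}$, where a jump goes to the sink with probability $\frac1{2n+1}$ and otherwise to a uniformly chosen other vertex.
\end{remark}

The idea of the proof is algebraic. Let the symbol $a_x$ stand for an active particle at $x$ and $s_x$ for a sleeping one, and write configurations as monomials. The rules of ARW become
\[
a_x=p\,s_x+(1-p)(Pa)_x\qquad\text{and}\qquad a_xs_x=a_x^2 .
\]
The first rule says that $a=Ks=\frac12(s+Ms)$. The second then reads $(s+Ms)_x\,(s-Ms)_x=0$, that is,
\[
s_x^2=(Ms)_x^2 ,
\]
which is the toppling rule of the Manna model. To justify this computation we must give a meaning to several sleeping particles at one vertex. We define such a state as a signed combination of active configurations, and obtain a martingale for the Manna model. A weighted version of the martingale compares the amounts of activity in the two models.

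Describing a stochastic sandpile by commuting operators with quadratic relations is due to Dhar \cite{Dhar}; see also Sadhu and Dhar \cite{SD}, where the relations are factored into linear ones to find the spectrum. Addition operators for ARW were studied by Levine and Liang \cite{LL}. The closest earlier work we know is by Campailla and Forien \cite{CF}, who describe the Manna model with active and sleeping particles and use this to extend the exact sampling theorem of \cite{LL} to it. As far as we know, none of these works identifies the two models.

Section~\ref{sec:DF} sets up both models with stacks of instructions. Section~\ref{sec:flags} proves the main identity. Theorems~\ref{theo:finite}, \ref{theo:critical} and~\ref{theo:avalanche} are deduced from it in Sections~\ref{sec:finite}, \ref{sec:critical} and~\ref{sec:avalanche}.

\section{Diaconis-Fulton representation}\label{sec:DF}

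In this section and the next we work in a more general setting. Let $V$ be a countable set and $P$ a transition matrix on $V$. Let $p_x\in(0,1]$, $x\in V$, satisfy $\inf_xp_x>0$, and put $q_x=1-p_x$. Let $K(x,y)$ be the probability that a $P$-walk from $x$, which stops with probability $p_v$ at each visit to a vertex $v$, stops at $y$. Equivalently, $K$ is the unique bounded solution of
\begin{equation}\label{eq:K}
K(x,y)=p_x\mathbf 1\{x=y\}+q_x\sum_vP(x,v)K(v,y).
\end{equation}
Set $M=2K-I$. Fix a finite set $D\subset V$ such that
\[
K(x,x)\ge\tfrac12\quad\text{and}\quad K(x,V\setminus D)>0\qquad\text{for all }x\in D .
\]
The setting of the introduction is the case $p_x\equiv p$ with $\lambda\ge\lambda_*$. Let $\Sigma$ be the set of finitely supported $\sigma\colon V\to\N=\{0,1,\dots\}$ with $\sigma\le1$ on $D$. These are the \emph{stable} configurations of both models.

\noindent\textbf{\textit{ARW in $D$.}} Each $x\in V$ carries a stack of independent instructions. An instruction is a sleep instruction with probability $p_x$, and a jump to $y$ with probability $q_xP(x,y)$. A vertex is \emph{unstable} if it holds an active particle, and toppling it executes its next unused instruction. A sleep instruction at $x\in D$ puts a lone particle to sleep, and has no effect if there are several particles. A sleep instruction at $x\notin D$ freezes one active particle. Frozen particles are never woken.

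For $\sigma\in\Sigma$ and $\by=(y_1,\dots,y_n)$, we write $\sigma\oplus\by$ for the following configuration. The particles of $\sigma$ are sleeping in $D$ and frozen outside $D$. An active particle is then added at each $y_i$, waking the sleeping particle there if there is one.

\noindent\textbf{\textit{The Manna model in $D$.}} Each $x\in D$ carries a stack of independent instructions, each a pair of independent vertices with law $M(x,\cdot)$. A vertex of $D$ is \emph{unstable} if it holds at least two particles, and toppling it sends two particles to the vertices named by its next instruction.

\noindent\textbf{\textit{Properties.}} A sequence of topplings is \emph{legal} if each one takes place at an unstable vertex. Its \emph{odometer} counts the topplings at each vertex. The next lemma is standard \cite{RS}; we include the proof because of the freezing rule.

\begin{lem}[Abelian property]\label{lem:abelian}
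In either model, start with finitely many particles. Almost surely, some finite legal sequence ends in a stable configuration, and its odometer dominates that of every legal sequence. In particular, the final odometer and the final configuration do not depend on the order of the topplings.
\end{lem}

\begin{proof}
In the Manna model, each toppling sends a particle out of $D$ with probability bounded away from $0$. In ARW, any active particle that we follow is frozen within a bounded number of steps with probability bounded away from $0$. Since there are finitely many particles, a stable configuration is reached almost surely.

After a legal sequence, the state of $x$ is determined by the number of instructions used at $x$ and the number of particles received from other vertices. (In ARW, a lone particle at $x\in D$ is asleep exactly when the last instruction used at $x$ was a sleep instruction, or when none was used and the particle was asleep initially.) If the first number is fixed and the second increases, an unstable vertex stays unstable. Now let $\alpha$ be a legal stabilizing sequence. Suppose that a legal sequence $\beta$ first exceeds the odometer of $\alpha$ by toppling $x$. Just before this toppling, $x$ has used as many instructions as at the end of $\alpha$ and has received no more particles. So $x$ is unstable at the end of $\alpha$, a contradiction.
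\end{proof}

We now return to the transitive graph $G$ and let $D$ grow. Take $\sigma\in\{0,1\}^V$ and $\eta\colon V\to\N$. Consider ordinary ARW on $G$, with no freezing, started from sleeping particles $\sigma$ and active particles $\eta$. Let $m$ be the supremum of the odometers of its finite legal sequences. Let $m_D$ be the odometer of ARW in $D$, with the same stacks, started from $\sigma\mathbf 1_D$ and $\eta\mathbf 1_D$.

For the Manna model, scatter the particles of $\eta$ once and for all, and assume that each vertex receives finitely many. Define $t$ and $t_D$ in the same way, where for $t_D$ we keep $\sigma\mathbf 1_D$ and the particles scattered from $D$. Let $\ell(y)$ and $\ell_D(y)$ count the \emph{landings} at $y$. These are the scattered particles placed at $y$ and the toppled particles sent to $y$, including those sent from $y$ itself.

We say that a model fixates if $m$, respectively $t$, is finite everywhere. For ARW with the initial laws of the introduction, this agrees with fixation of the continuous-time process \cite{RS,ST}. For the Manna model we take it as the definition.

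\begin{lem}[Infinite volume]\label{lem:limit}
We have $m_D\le m$. As $D\uparrow V$, we have $m_D\to m$, $t_D\uparrow t$ and $\ell_D\uparrow\ell$ pointwise. Moreover, $t(y)<\infty$ if and only if $\ell(y)<\infty$.
\end{lem}

\begin{proof}
Take a legal sequence for ARW in $D$ and perform it in ordinary ARW as well. By induction, each vertex of $D$ has the same state in both systems, and each vertex outside $D$ has at least as many active particles in ordinary ARW. Indeed, a sleep instruction outside $D$ always removes one active particle from ARW in $D$, and removes at most one from ordinary ARW. So the sequence is legal for ordinary ARW, and $m_D\le m$. Conversely, a finite legal sequence for ordinary ARW is legal in $D$ once $D$ contains the vertices it topples. Hence $m_D\to m$ by Lemma~\ref{lem:abelian}.

In the Manna model, a legal sequence remains legal when $D$ is enlarged, and each finite legal sequence on $G$ is legal in all large $D$. This gives $t_D\uparrow t$, and then $\ell_D\uparrow\ell$. Finally, the number of particles left at $y\in D$ is
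\begin{equation}\label{eq:balance}
\sigma(y)+\ell_D(y)-2t_D(y)\in\{0,1\},
\end{equation}
which proves the last claim.
\end{proof}

\section{Flagged stabilization}\label{sec:flags}

The odometers of the two models do not have the same law. We show that they have a common random thinning. In the general setting of Section~\ref{sec:DF}, fix $\epsilon\in[0,1/2]$ such that
\begin{equation}\label{eq:eps}
(1-\epsilon)K(x,x)\ge\tfrac12\qquad\text{for all }x\in D .
\end{equation}
The value $\epsilon=0$ is always allowed. We attach independent \emph{flags} to the instructions. They have no effect on the dynamics.
\begin{itemize}
\item In ARW, each sleep instruction is flagged with probability $\epsilon$. Let $\xi(y)$ be the number of flagged instructions used at $y$, whether or not they had an effect.
\item In the Manna model, the landing of a scattered particle is flagged with probability $\epsilon$. The landing of a particle toppled from $x$ to $y$ is flagged with probability $2\epsilon K(x,y)/M(x,y)$, which lies in $[\epsilon,1]$ by \eqref{eq:eps}. Let $\xi'(y)$ be the number of flagged landings at $y$.
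\end{itemize}

\begin{theorem}\label{theo:flags}
Let $\sigma\in\Sigma$ and $\by\in V^n$. Let $\sigma_\infty$ be the final configuration of ARW in $D$ started from $\sigma\oplus\by$. Let $\sigma'_\infty$ be the final configuration of the Manna model in $D$ started from $\sigma$ and $n$ particles scattered from $y_1,\dots,y_n$. Then $(\sigma_\infty,\xi)$ and $(\sigma'_\infty,\xi')$ have the same law.
\end{theorem}

Fix a bounded function $f\colon\Sigma\to\mathbb R$ and weights $w\colon V\to[0,1]$. Write $w^\xi=\prod_yw_y^{\xi(y)}$, and set
\[
F_\sigma(\by)=\E\bigl[f(\sigma_\infty)\,w^{\xi}\bigr]\qquad\text{for ARW started from }\sigma\oplus\by .
\]
This function is bounded and symmetric in $y_1,\dots,y_n$. For the empty tuple it equals $f(\sigma)$. We write $F_0$ when $\sigma$ has no particles. Since $f$ and $w$ are arbitrary, it suffices to prove that
\begin{equation}\label{eq:goal}
F_\sigma(\by)=\E\bigl[f(\sigma'_\infty)\,w^{\xi'}\bigr].
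\end{equation}

Put $z_y=1-\epsilon+\epsilon w_y\in[1/2,1]$. This is the average weight of a sleep instruction at $y$. Define an operator on bounded functions on $V$ by
\[
(Jg)(x)=\frac{g(x)-q_x\sum_vP(x,v)g(v)}{p_xz_x}.
\]
It is bounded. Since $\sup_xq_x<1$, it is invertible, and by \eqref{eq:K} its inverse is the kernel
\[
\widetilde K(x,y)=K(x,y)\,z_y .
\]
For a function of several vertices, a subscript $i$ on an operator means that it acts on the $i$th variable. Operators acting on different variables commute.

\subsection{Two identities for ARW}

\begin{lem}\label{lem:identities}
For every tuple $\by$ the following hold.
\begin{enumerate}[(a)]
\item If $\sigma$ and $\sigma+\delta_x$ belong to $\Sigma$, then $F_{\sigma+\delta_x}(\by)=(J_1F_\sigma)(x,\by)$.
\item If $x\in D$, then $F_0(x,x,\by)=(J_1F_0)(x,x,\by)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:abelian} we may begin by toppling $x$. The instructions that remain have their original law.

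For (a), start from $\sigma\oplus(x,\by)$. A jump to $v$ leads to $\sigma\oplus(v,\by)$. We claim that a sleep instruction leads to $(\sigma+\delta_x)\oplus\by$. This is clear if $x\notin D$, and also if $x\in D$ and no $y_i$ equals $x$. If $x\in D$ and some $y_i$ equals $x$, the instruction has no effect. But in that case $(\sigma+\delta_x)\oplus\by$ and $\sigma\oplus(x,\by)$ are the same configuration, because the particle added at $y_i$ wakes the one at $x$. So in all cases
\[
F_\sigma(x,\by)=p_xz_x\,F_{\sigma+\delta_x}(\by)+q_x\sum_vP(x,v)F_\sigma(v,\by),
\]
which is (a).

For (b), there are at least two particles at $x$, so a sleep instruction has no effect. Thus
\[
F_0(x,x,\by)=p_xz_x\,F_0(x,x,\by)+q_x\sum_vP(x,v)F_0(v,x,\by),
\]
which is (b).
\end{proof}

\subsection{Proof of Theorem~\ref{theo:flags}}

Write $\sigma=\delta_{x_1}+\dots+\delta_{x_r}$, and let $N=r+n$ be the total number of particles. Define a function on $V^N$ by
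\[
\Phi=J_1J_2\cdots J_NF_0 .
\]
It is bounded and symmetric. We regard it as a function of a Manna configuration of $N$ particles, and establish three properties.

\noindent\textbf{Initial value.} Applying Lemma~\ref{lem:identities}(a) to the particles of $\sigma$ one at a time gives
\begin{equation}\label{eq:start}
F_\sigma(\by)=(J_1\cdots J_rF_0)(x_1,\dots,x_r,\by)=(\widetilde K_{r+1}\cdots\widetilde K_N\Phi)(x_1,\dots,x_r,\by).
\end{equation}

\noindent\textbf{Final value.} Suppose that $\delta_{v_1}+\dots+\delta_{v_N}\in\Sigma$. The same argument, applied to all $N$ particles, gives
\begin{equation}\label{eq:end}
\Phi(v_1,\dots,v_N)=f(\delta_{v_1}+\dots+\delta_{v_N}).
\end{equation}

\noindent\textbf{Invariance under topplings.} Let $N\ge2$ and $x\in D$. By Lemma~\ref{lem:identities}(b), the function $(J_1-I)F_0$ vanishes whenever its first two variables equal $x$. This remains true after applying $J_3\cdots J_N$. Since $J_3\cdots J_NF_0=\widetilde K_1\widetilde K_2\Phi$, we obtain
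\[
\bigl((I-\widetilde K_1)\widetilde K_2\Phi\bigr)(x,x,\bv)=0\qquad\text{for all }\bv\in V^{N-2}.
\]
Put $\widetilde M=2\widetilde K-I$. Then
\[
4(I-\widetilde K_1)\widetilde K_2=(I-\widetilde M_1)(I+\widetilde M_2)=I-\widetilde M_1\widetilde M_2+\widetilde M_2-\widetilde M_1 .
\]
By the symmetry of $\Phi$, the functions $\widetilde M_1\Phi$ and $\widetilde M_2\Phi$ agree at $(x,x,\bv)$. Therefore
\begin{equation}\label{eq:topple}
\Phi(x,x,\bv)=\sum_{u,u'\in V}\widetilde M(x,u)\,\widetilde M(x,u')\,\Phi(u,u',\bv).
\end{equation}

It remains to read these identities in terms of the Manna model. Give a landing at $u$ weight $w_u$ if it is flagged, and weight $1$ otherwise. We have
\[
\widetilde M(x,u)=\bigl(M(x,u)-2\epsilon K(x,u)\bigr)+2\epsilon K(x,u)\,w_u .
\]
So $\widetilde M(x,u)$ is the probability that a particle toppled from $x$ lands at $u$, times the average weight of that landing. Likewise, $\widetilde K(y,u)$ is the probability that a particle scattered from $y$ lands at $u$, times the average weight of that landing.

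Run the Manna model, choosing at each step an unstable vertex by a fixed rule, and stop when the configuration is stable. Let $X_j$ be the configuration after $j$ topplings. Let $W_j$ be the product of the weights of all landings so far, including those of the scattered particles. By \eqref{eq:topple}, $W_j\Phi(X_j)$ is a martingale, and it is bounded. By \eqref{eq:start}, its mean is $F_\sigma(\by)$. By Lemma~\ref{lem:abelian} and \eqref{eq:end}, it is almost surely eventually equal to $w^{\xi'}f(\sigma'_\infty)$. Bounded convergence gives \eqref{eq:goal}. \qed

\section{Proof of Theorem~\ref{theo:finite}}\label{sec:finite}

The statement about final configurations is Theorem~\ref{theo:flags} with $\epsilon=0$.

For $x\in V$, let $A_x$ be the transition matrix on $\{0,1\}^D$ for adding an active particle at $x$ in ARW. Let $B_x$ be the matrix for adding a particle at $x$, without scattering, in the Manna model. The case $n=1$ of the statement just proved gives $A_x=\sum_yK(x,y)B_y$. By \eqref{eq:K} we can invert this relation:
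\[
B_x=\frac1p\Bigl(A_x-(1-p)\sum_yP(x,y)A_y\Bigr).
\]
In both formulas the coefficients sum to $1$. Hence a law is preserved by all the $A_x$ if and only if it is preserved by all the $B_x$.

Exactly one such law exists, by the following argument of Levine and Liang \cite{LL}. Let $\pi$ be the law of the stabilization in $D$ of one active particle at each vertex of $D$. If extra particles are present, we may move them first, one at a time, until they are frozen. They are never alone at a vertex of $D$, so they do not fall asleep. Thus the final configuration in $D$ still has law $\pi$. It follows that $\pi A_x=\pi$ for all $x$, and that $\prod_{x\in D}A_x$ maps every law to $\pi$. \qed

\section{Proof of Theorem~\ref{theo:critical}}\label{sec:critical}

Take $\epsilon=1-\frac1{2k}$. It is positive because $\lambda>\lambda_*$, and it satisfies \eqref{eq:eps} for every $D$. Let $\sigma=0$, and let $\eta$ consist of independent Poisson$(\mu)$ variables. Since $K$ is symmetric, its columns sum to $1$. So the scattered configuration again consists of independent Poisson$(\mu)$ variables.

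Let $\xi_D$ and $\xi'_D$ be the flag counts of the two models in $D$. By Lemma~\ref{lem:limit}, they converge pointwise in $\N\cup\{\infty\}$ to the flag counts $\xi$ and $\xi'$ of the models on $G$. Applying Theorem~\ref{theo:flags} conditionally on $\eta$ and passing to the limit, we find that $\xi$ and $\xi'$ have the same law.

Almost surely, every ARW stack contains infinitely many flags. So $\xi(y)<\infty$ if and only if $m(y)<\infty$. Given the Manna dynamics, the landings are flagged independently, each with probability at least $\epsilon$. So almost surely $\xi'(y)<\infty$ if and only if $\ell(y)<\infty$, which by Lemma~\ref{lem:limit} is equivalent to $t(y)<\infty$. Therefore the two models fixate with the same probability, for every $\mu$. In particular their critical densities agree.

Suppose that they fixate almost surely, and fix $y$. For all large $D$, we have $m_D=m$ at $y$ and its neighbors, as well as $\ell_D(y)=\ell(y)$ and $t_D(y)=t(y)$. By counting arrivals and departures, as in \eqref{eq:balance}, the final configurations in $D$ converge pointwise to the final configurations on $G$. They have the same law for each $D$, so the limits have the same law.

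Finally, in both models, whether the $j$th instruction at a vertex is used does not depend on that instruction. An ARW instruction is flagged with probability $p\epsilon$. A Manna instruction at $v$ produces on average $4\epsilon K(v,x)$ flagged landings at $x$. Hence
\[
p\epsilon\,\E[m(x)]=\E[\xi(x)]=\E[\xi'(x)]=\epsilon\mu+4\epsilon\sum_v\E[t(v)]\,K(v,x).
\]
By transitivity $\E[t(v)]$ does not depend on $v$, so the last sum equals $\E[t(x)]$. \qed

\section{Proof of Theorem~\ref{theo:avalanche}}\label{sec:avalanche}

Here $\eta=\delta_o$. The quantities $S$ and $R$ are the sum and the support of the ARW odometer. The quantity $S'$ is the sum of the Manna odometer, and $R'$ is the support of the landing count. By Lemma~\ref{lem:limit}, the probability of each event in the theorem converges as $D\uparrow V$ to its value for $D=V$. So we may assume that $D$ is finite. In both models we choose the next vertex to topple by a fixed rule.

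\begin{proof}[Proof of (i)]
Replace $D$ by $D\setminus U$, and delete the particles of $\sigma$ in $U$. This changes nothing until a moving particle first reaches $U$. So it does not change the events $\{R\cap U\neq\emptyset\}$ and $\{R'\cap U\ne\emptyset\}$.

In the modified Manna model, $R'$ meets $U$ if and only if the final configuration has a particle in $U$. By Theorem~\ref{theo:finite}, the probability of this is the probability that the modified ARW freezes a particle in $U$. That can happen only if $R$ meets $U$. Conversely, if $R$ meets $U$, the first instruction used in $U$ is independent of the past, and it freezes a particle with probability $p$.
\end{proof}

For the other two parts take $\epsilon=1-\frac1{2k}>0$. By Theorem~\ref{theo:flags}, $\xi$ and $\xi'$ have the same law.

\begin{proof}[Proof of (ii)]
We have $\operatorname{supp}\xi\subset R$ and $\operatorname{supp}\xi'\subset R'$. Each time ARW topples a vertex for the first time, the instruction used is flagged with probability $p\epsilon$, independently of the past. Therefore
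\begin{align*}
\PR(|R|\ge n)&\le\PR\bigl(|\operatorname{supp}\xi|\ge p\epsilon n/2\bigr)+\PR\bigl(\Bin(n,p\epsilon)<p\epsilon n/2\bigr)\\
&\le\PR\bigl(|R'|\ge p\epsilon n/2\bigr)+e^{-p\epsilon n/8},
\end{align*}
by Chernoff's bound. Given the Manna dynamics, the first landings at the vertices of $R'$ are flagged independently with probability at least $\epsilon$. The same computation then gives the bound with $R$ and $R'$ exchanged.
\end{proof}

\begin{proof}[Proof of (iii)]
Write $|\xi|=\sum_y\xi(y)$, and define $|\xi'|$ in the same way. List the instructions of ARW in the order in which they are used, and continue the list with independent ones after stabilization. They are flagged independently with probability $p\epsilon$, and $|\xi|$ is the number of flags among the first $S$.

List the jumps of toppled Manna particles in the same way. A jump from $x$ is flagged with probability $\sum_y2\epsilon K(x,y)=2\epsilon$, whatever the past. So these flags are independent too. The count $|\xi'|$ is the number of flags among the first $2S'$ jumps, plus at most one for the scattered particle.

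Let $a=(1+\delta)4n/p$ and $b=(1+\delta/2)4\epsilon n$. Then
\begin{align*}
\PR(S\ge a)&\le\PR(|\xi|\ge b)+\PR\bigl(\Bin(\lceil a\rceil,p\epsilon)<b\bigr),\\
\PR(|\xi'|\ge b)&\le\PR(S'\ge n)+\PR\bigl(1+\Bin(2n,2\epsilon)\ge b\bigr).
\end{align*}
The first binomial has mean at least $(1+\delta)4\epsilon n$, and the second has mean $4\epsilon n$. So both binomial terms are exponentially small in $n$. Since $|\xi|$ and $|\xi'|$ have the same law, this proves the first inequality in (iii).

Now let $a=(1-\delta)4n/p$ and $b=(1-\delta/2)4\epsilon n$. Then
\begin{align*}
\PR(S'\ge n)&\le\PR(|\xi'|\ge b)+\PR\bigl(\Bin(2n,2\epsilon)<b\bigr),\\
\PR(|\xi|\ge b)&\le\PR(S\ge a)+\PR\bigl(\Bin(\lfloor a\rfloor,p\epsilon)\ge b\bigr).
\end{align*}
Both binomial terms are again exponentially small, which proves the second inequality. All constants depend only on $p$, $\epsilon$ and $\delta$.
\end{proof}

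\end{document}
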